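# Field-Induced Gap and Activated Specific Heat of Frustrated Coupled Spin Chains in Yb₄As₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proof is given that the field-induced gap of the spin-½ chains in Yb₄As₃ survives the frustrated coupling $J'$ between them. For a weak staggered field $h$ the gap is at least $(1-o(1))h$, and the low-temperature entropy is exponentially small, uniformly in the system size. This holds for $|J'|\le J(h/J)^{1-\kappa}$ with a universal $\kappa>0$, so the coupling may be much larger than the field. For a wide class of Lee–Yang magnets on arbitrary graphs we also show that the gap and an activated specific heat survive any few-spin perturbation up to a strength proportional to the field. The latter threshold is independent of the exchange constants and is of optimal order.

---

The charge-ordered phase of Yb₄As₃ contains a triangular array of antiferromagnetic spin-½ chains with exchange $J\approx25$ K. Their excitations account for the large specific-heat coefficient $\gamma=C_V/T$, which near 0.5 K is strongly suppressed by a field of a few tesla. Schmidt, Thalmeier and Fulde [1] traced this to a field-induced gap. They obtained it in linear spin-wave theory from a weak interchain coupling $J'$ and a single-ion anisotropy.

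For spin ½ the single-ion term is a constant. The magnetization along the field is then conserved, and a gap can occur only on a plateau. The explanation accepted today is that an alternating Dzyaloshinskii–Moriya interaction turns part of the applied field into a perpendicular staggered field $h$ [2]. Bosonization of an isolated chain then predicts a gap of order $h^{2/3}$ [3], and experiments support this [4].

The interchain coupling is still present, however. It is frustrated and competes with the staggered field. Chain mean-field theory predicts that a competing coupling eventually closes the gap [5], and scaling places this at $J'\sim J^{1/3}h^{2/3}$. Rigorous gap bounds proportional to the field were found recently for Hamiltonians with the Lee–Yang property [6,7]. For one chain, Ref. [7] gives a gap of at least $h$. But an arbitrarily small frustrated coupling takes the system out of that class. The standard stability theorems [8] do not apply either, because they start from frustration-free Hamiltonians.

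In this letter we prove the gap for the full quantum model, with both ingredients present:

$$
\mathcal H=\sum_{n,j}\Big(J\,\mathbf S_{n,j}\cdot\mathbf S_{n,j+1}-HS^x_{n,j}-(-1)^jh_nS^z_{n,j}\Big)+J'\sum_{\langle nn'\rangle,j}\mathbf S_{n,j}\cdot\mathbf S_{n',j}.\tag{1}
$$

Here $n$ runs over a finite triangular lattice, the chains are rings of even length, and $h_n=\pm h$ with arbitrary signs. In the compound $H/h$ is fixed by the Dzyaloshinskii–Moriya angle.

Let $N$ be the number of spins, $E_0$ the ground-state energy and $\beta=1/T$. We shall establish bounds of the form

$$
\Phi(T):=\frac1N\ln\operatorname{Tr}e^{-\beta(\mathcal H-E_0)}\le Ce^{-\Delta/T}\quad\text{for all }T>0.\tag{2}
$$

Letting $T\to0$ shows that the ground state is then unique and the gap is at least $\Delta$. Since $\Phi$ is convex in $\beta$, the entropy per spin, $\int_0^T\gamma\,dT'$, is at most $C(1+e\Delta/T)e^{-\Delta/T}$ for $T<\Delta$.

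**Theorem 1.** *There are universal constants $\kappa>0$ and $C$ with the following property. Fix $K$, let $|H|\le Kh$, and let the rings have length at least $J/h$. If $h/J$ is sufficiently small, depending on $K$, and*

$$|J'|\le J(h/J)^{1-\kappa},$$

*then (2) holds with $\Delta=(1-o(1))h$. The $o(1)$ vanishes as $h/J\to0$, uniformly in $J'$ and in the size.*

Rotating alternate spins by $\pi$ about the $x$-axis and then relabelling the axes turns (1) into a special case of

$$
\mathcal H=\mathcal H_0-\sum_i\big(b\sigma_i^z+b_i^x\sigma_i^x+b_i^y\sigma_i^y\big)+V,\qquad
\mathcal H_0=-\sum_{i<j}\sum_{a=x,y,z}J^a_{ij}\sigma_i^a\sigma_j^a ,\tag{3}
$$

where $J^z_{ij}\ge J^x_{ij}\ge|J^y_{ij}|$ and $|(b_i^x,b_i^y)|\le b_\perp$. The perturbation is $V=\sum_AV_A$, where $V_A$ acts on a set $A$ of at most $k$ spins ($k\ge2$) and $\sum_{A\ni i}\|V_A\|\le\varepsilon$ for every $i$. For (1) we have $b=h/2$, $b_\perp=|H|/2$, and $V$ is the interchain coupling.

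**Theorem 2.** *There is a constant $C_k$, depending only on $k$, such that every Hamiltonian (3) with*

$$\Delta:=2b-C_k\,\varepsilon^{1/k}(b+b_\perp)^{1-1/k}>0$$

*obeys (2) with $C=2k$. Its specific heat per spin is at most $C_k(1+b_\perp/b)^2(E/\varepsilon)^2e^{-\Delta/T}$, where $E$ is the largest sum of the norms of all terms containing one spin.*

No assumption is made on the graph, the range or the size of the exchange. We prove Theorem 2 first. The idea is to trade $V$ for random complex fields which preserve the Lee–Yang property. Below, $C$ and $c$ denote positive constants depending at most on $k$.

An operator $O$ is called *Lee–Yang* if $\sum_{m,m'}\langle m|O|m'\rangle\,\xi^m\xi'^{m'}$ has no zero in the open unit polydisc. Here $m,m'\in\{0,1\}^N$, and $0$ stands for spin up. We use three known facts [9], collected in Ref. [7]:

- $e^{-t\mathcal H_0}$ is Lee–Yang for $t\ge0$, also with real transverse fields added.
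- Nonzero products and nonzero limits of Lee–Yang operators are Lee–Yang.
- If $O$ is Lee–Yang and $t>0$, then $\operatorname{Tr}(Oe^{t\sum_i\sigma_i^z})\ne0$.

For $\boldsymbol\theta\in\mathbb C^3$ put $\mu(\boldsymbol\theta)=\operatorname{Re}\theta_z-|(\operatorname{Im}\theta_x,\operatorname{Im}\theta_y)|$.

**Lemma 1.** *A product of factors $e^{-t\mathcal H_0}$, $t\ge0$, and one-spin factors $e^{\boldsymbol\theta\cdot\boldsymbol\sigma_i}$ with $|\boldsymbol\theta|\le R\mu(\boldsymbol\theta)$ has nonzero trace. Let $\langle\cdot\rangle$ be the normalized trace with an operator inserted at a given position. Let $\langle\cdot\rangle_+$ be the same with each $\boldsymbol\theta$ replaced by $3|\boldsymbol\theta|\mathbf e_z$. Then*

$$\operatorname{Re}\langle\sigma_i^z\rangle\ge0,\qquad|\langle\sigma_i^a\rangle|\le(3+9R)\langle\sigma_i^z\rangle_+\le3+9R.$$

*Proof.* The polynomial of $1+t(\sigma^z+i\sigma^x)$ is

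$$(1+i\xi)(1+i\xi')\Big[t+\frac1{1+i\xi}+\frac1{1+i\xi'}-1\Big],$$

which has no zero in the bidisc if $\operatorname{Re}t\ge0$. The same holds after a rotation about the $z$-axis. If $\mu(\boldsymbol\theta)\ge0$, then $\boldsymbol\theta\cdot\boldsymbol\sigma$ is the sum of such a generator, a real transverse field and a $z$-field with nonnegative real part. By Trotter's formula $e^{\boldsymbol\theta\cdot\boldsymbol\sigma}$ is therefore Lee–Yang.

Drop the factors with $\boldsymbol\theta=0$. On the convex domain where all $\mu(\boldsymbol\theta)>0$, the trace is a limit of zero-free functions. It is positive for real $z$-fields, because all matrix elements are then nonnegative. By Hurwitz's theorem it has no zero.

The same argument applies with $1+t(\sigma_i^z\pm i\sigma_i^{x,y})$ inserted and $\operatorname{Re}t>0$. Hence each of the four functions $f=\langle\sigma_i^z\pm i\sigma_i^{x,y}\rangle$ has $\operatorname{Re}f\ge0$ on the domain. By the Schwarz–Pick lemma, $\ln|f|$ changes by at most the hyperbolic distance along any analytic disc.

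First replace each $\boldsymbol\theta$ by $3|\boldsymbol\theta|\mathbf e_z+\zeta\boldsymbol\theta$, which stays in the domain for $|\zeta|<2$. At $\zeta=0$ positivity and the symmetry $\prod_i\sigma_i^z$ give $f=\langle\sigma_i^z\rangle_+\le1$. So $|f|\le3\langle\sigma_i^z\rangle_+$ at $\zeta=1$. Next use $\boldsymbol\theta+\zeta|\boldsymbol\theta|\mathbf e_z$ on the half-plane $\operatorname{Re}\zeta>-1/R$. Going from $\zeta=3$ to $\zeta=0$ costs a factor of at most $1+3R$. ∎

We now replace $b$ by a complex field $z$ with $\operatorname{Re}z>0$, and allow $V$ to be non-Hermitian. Let $Z(z)$ be the partition function, and put $\rho=|z|+b_\perp$.

The four matrices $s=(5\sigma^z\pm3i\sigma^{x,y})/4$ obey $s^2=1$ and span the traceless matrices. Up to a constant, $-V$ is therefore a sum of monomials in such matrices on distinct spins. The moduli of the coefficients at any one spin add up to at most $C\varepsilon$.

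Divide $\beta$ into steps of length $\delta$. In every step, give each factor of each monomial its own position in the Trotter product, and call this position a *slot*. Slot $v$ carries a matrix $s_v$ and is assigned a field $g_v\ge0$. For every spin and step we require

$$\sum_v g_v\le\tfrac16\operatorname{Re}z.\tag{4}$$

Besides the slots, a step contains $e^{-\delta\mathcal H_0}$ and one factor $e^{\boldsymbol\theta\cdot\boldsymbol\sigma_i}$ per spin. This factor carries the external field less $\sum_vg_vs_v$. By (4) it obeys $|\boldsymbol\theta|\le3(\rho/\operatorname{Re}z)\mu(\boldsymbol\theta)$. One extra slot, with $g_v=0$, carries $\sigma_i^z$ and serves to measure the magnetization.

Any polynomial in commuting symbols $s_v$ with $s_v^2=1$ can be inserted by putting each matrix into its slot. Let $\mathcal V$ be $\delta$ times the sum of the monomials of $-V$ over all steps. Denote by $\langle\cdot\rangle_{\tau,\theta}$ the normalized trace with the weight

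$$\exp\Big(\sum_v\theta_vs_v+\tau\mathcal V\Big).$$

For $\tau=1$ and $\theta_v=\delta g_v$, the unnormalized trace tends to $Z(z)$ as $\delta\to0$.

Choose $R\ge\max(3,\rho/\operatorname{Re}z)$, and let $\Sigma$ be the sector $|\theta|\le R\operatorname{Re}\theta$. If $\tau=0$ and all $\theta_v\in\Sigma$, Lemma 1 applies with $3R$ in place of $R$ and gives $|\langle s_v\rangle|\le M:=CR$.

For $|\arg a|\le\pi/3$, the factor $1+as_v$ is proportional to $e^{\varphi s_v}$ with $\varphi=\operatorname{artanh}a$. This $\varphi$ lies in $\Sigma$ if $|a|\le1/2$, and also if $2\le|a|\le R/7$. Inserting such factors one at a time gives

$$\Big|\Big\langle\prod_j(1+a_js_{v_j})\Big\rangle_{0,\theta}-1\Big|\le\exp\Big(M\sum_j|a_j|\Big)-1.\tag{5}$$

The next statement expresses a monomial through such factors with *positive* weights.

**Lemma 2.** *Fix a linear functional $\langle\cdot\rangle$, a polynomial $G$, a radius $r>0$ and slots $v_1,\dots,v_n$, with repetitions allowed. Call $U=G\prod_j(1+a_js_{v_j})$, with $a_j\in\{0,r,re^{\pm i\pi/3}\}$, a jump. Suppose that $|\langle U\rangle-1|\le1/10$ for all jumps. Then for every $\lambda\in\mathbb C$,*

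$$\lambda\,G\,s_{v_1}\cdots s_{v_n}=\sum_Up_U\frac U{\langle U\rangle}+G\Big(d_0+\sum_jd_js_{v_j}\Big),$$

*with $p_U\ge0$ and $\sum_Up_U+|d_0|+r^{-1}\sum_j|d_j|\le(C/r)^n|\lambda|$.*

*Proof.* The polynomial $r^nGs_{v_1}\cdots s_{v_n}$ is an alternating sum of $2^n$ jumps. It therefore suffices to represent $\lambda U$ with the bound $C^{m+1}|\lambda|$, where $m$ is the number of nonzero $a_j$. This is trivial for $m\le1$.

For $m\ge2$ write $U=(1+as)(1+a's')Y$ with $a,a'\ne0$. Let $U_l$, for $l=0,\pm1$, be the jump with $a=a'=re^{i\pi l/3}$. The coefficient of $r^2ss'Y$ in $U_l/\langle U_l\rangle$ is $e^{2\pi il/3}/\langle U_l\rangle$. These three numbers span $\mathbb C$ with nonnegative coefficients, at a uniformly bounded cost.

Subtract from $\lambda U$ the combination which matches its $ss'Y$ term. What remains is a combination of $Y$, $(1+rs)Y$ and $(1+rs')Y$ with coefficients $O(|\lambda|)$. These are jumps with smaller $m$, and the claim follows by induction. ∎

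This allows us to switch the perturbation off gradually. The scheme is in the spirit of stochastic localization [10] and of the shrinking zero-free regions of Ref. [11].

Let $\mathcal W_\tau$, $0\le\tau\le1$, be sets of states $\theta$ with all $\theta_v\in\Sigma$, which shrink as $\tau$ grows. Suppose that for $\theta\in\mathcal W_{\tau+\eta}$ we can write

$$\mathcal V=\sum_Up_U\frac U{\langle U\rangle_{\tau,\theta}}+\sum_vd_vs_v+\text{const},\qquad p_U\ge0.\tag{6}$$

Here each $U$ is proportional to $\exp\sum_v\varphi^U_vs_v$, and both $\theta+\varphi^U$ and $\theta+\eta d$ must lie in $\mathcal W_\tau$. We call $d$ the *drift*. Expansion in $\eta$ gives

$$\langle\cdot\rangle_{\tau+\eta,\theta}=\Big(1-\eta\sum_Up_U\Big)\langle\cdot\rangle_{\tau,\theta+\eta d}+\eta\sum_Up_U\langle\cdot\rangle_{\tau,\theta+\varphi^U}+O(\eta^2).\tag{7}$$

This is one step of a Markov chain which runs towards $\tau=0$.

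We claim, by induction over the steps, that the trace is nonzero and that $\langle\cdot\rangle_{\tau,\theta}$ differs by $O(\tau\eta)$ from the mean of $\langle\cdot\rangle_{0,\theta'}$ over the end points $\theta'$ of the chain. Indeed, by (5) all monomials have bounded expectation at $\tau=0$, and hence at $\tau$. The quantities $\sum p_U$ and $d_v$ will be bounded as well. One step therefore changes the trace by a factor $1+O(\eta)$, and the errors in (7) are uniform and simply add up. Their constants may depend on the number of slots, which is fixed while $\eta\to0$. In each application we shall derive (6) from the induction hypothesis.

The bounds of Lemma 1 on $\langle\sigma_i^z\rangle$ are preserved by averaging. Letting $\eta\to0$ and then $\delta\to0$, we obtain

$$|Z'|\le\beta NM|Z|,\qquad\operatorname{Re}(Z'\bar Z)\ge0.$$

The function $Z$ is entire and not identically zero. So in any open set where the scheme works with locally bounded $M$,

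$$Z\ne0,\qquad m_\beta:=\frac{Z'}{\beta NZ}\quad\text{obeys}\quad\operatorname{Re}m_\beta\ge0,\quad|m_\beta|\le M.\tag{8}$$

For Theorem 2 take $R=3\rho/\operatorname{Re}z$ and

$$\mathcal W_\tau=\{\theta:\ \theta_v\in\Sigma+\tau\delta g_v\text{ for all }v\}.$$

A drift is allowed if $|d_v|\le\delta g_v/2$. Apply Lemma 2 to each monomial, with $G=1$ and $r=1/(25kM)$. By (5), $|\langle U\rangle-1|<1/20$ at $\tau=0$, so the hypothesis of the lemma follows from the induction hypothesis.

A monomial with coefficient $\delta\lambda$ produces a drift of at most $C\delta|\lambda|R^{k-1}$ on each of its slots. We therefore choose $g_v=2C|\lambda|R^{k-1}$ for those slots. Then (4) holds, and with it (8), whenever

$$(\operatorname{Re}z)^k>C\varepsilon\rho^{k-1}.\tag{9}$$

A zero-free region of this shape implies a gap. The use of complex fields to obtain decay goes back to Penrose and Lebowitz [12].

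**Lemma 3.** *Let $p\ge2$. Suppose that (8) holds for $\operatorname{Re}z>0$ and $(\operatorname{Re}z)^p>\varepsilon_*\rho^{p-1}$, at inverse temperature $\beta$ and all larger ones. Put*

$$\Delta(z)=2z-4p\,\varepsilon_*^{1/p}(z+b_\perp)^{1-1/p}.$$

*If $V$ is Hermitian and $\Delta(b)>0$, then $\Phi(1/\beta)\le2p\,e^{-\beta\Delta(b)}$.*

*Proof.* Let $\Omega=\{z:\operatorname{Re}z>0,\ \operatorname{Re}\Delta(z)>0\}$. In the right half-plane we have $\operatorname{Re}(z+b_\perp)^{1-1/p}\ge\rho^{1-1/p}/(\sqrt2p)$, so the closure of $\Omega$ lies in the assumed region. For $\beta'>\beta$ the function

$$F=\frac1{1+m_\beta}-\frac1{1+m_{\beta'}}$$

is analytic there. Both terms lie in the disc with diameter $[0,1]$, so $|F|\le1$.

In a fixed finite system, the Hamiltonian is $-z\sum_i\sigma_i^z$ plus a fixed matrix. For large $\operatorname{Re}z$ one simple eigenvalue is therefore separated from all others by $2\operatorname{Re}z-O(1)$ in real part. It dominates $Z$ at both temperatures. By Cauchy's estimate, $F=O(e^{-2\beta\operatorname{Re}z})$, uniformly in $\operatorname{Im}z$.

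Hence $Fe^{\beta\Delta(z)}$ tends to zero at infinity in $\Omega$, and its modulus is at most 1 on the boundary. The maximum principle gives

$$|F(z)|\le e^{-\beta\operatorname{Re}\Delta(z)}\quad\text{in }\Omega,\tag{10}$$

with no dependence on the system left.

For real $z\ge b$ we have $\Delta'(z)\ge2/p$. For Hermitian $V$ we also have $0\le m_\beta\le1$, so $|m_\beta-m_{\beta'}|\le4|F|$. Therefore

$$\frac1N\Big(\ln Z_\beta-\frac\beta{\beta'}\ln Z_{\beta'}\Big)=\beta\int_b^\infty(m_{\beta'}-m_\beta)\,dz\le2p\,e^{-\beta\Delta(b)}.\tag{11}$$

The left side tends to $\Phi$ as $\beta'\to\infty$. ∎

Together with (9), this proves the first part of Theorem 2.

For the specific heat replace $V$ by $V+t\mathcal H$ with complex $|t|\le\varepsilon/E$. This at most doubles $\varepsilon$, which we absorb into $C_k$. The estimate (10) remains valid, and $|m_\beta-m_{\beta'}|\le(1+M)^2|F|$. The integral in (11) is thus analytic in $t$ and bounded by $C(1+b_\perp/b)^2e^{-\beta\Delta}$. Its second derivative at $t=0$ tends to the specific heat per spin as $\beta'\to\infty$. Cauchy's estimate completes the proof of Theorem 2.

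To go beyond $|J'|\sim h$ we use that the antiferromagnetic chain is critical: a spin far from all sources of field is only weakly polarized. From now on $J=1$, and $\mathcal H_0$ describes the decoupled, rotated chains.

**Lemma 4.** *There is $\alpha\in(0,1]$ such that the following holds for one ring whose length and inverse temperature are at least $3L$. Insert any factors $e^{\theta\sigma^z}$ with $\theta\ge0$. If their total field in the space-time square of half-side $L$ around a point is $\theta_0\le1$, then at that point $\langle\sigma^z\rangle\le\theta_0+CL^{-\alpha}$.*

*Proof.* In the loop representation [13], Poisson links cut space-time into loops. A loop carrying total field $\theta$ has weight proportional to $1+e^{-2\theta}$ and polarization $\tanh\theta$. It suffices to show that the loop through the given point leaves the square with probability $O(L^{-\alpha})$.

Without fields this is the critical quantum random-cluster model with cluster weight 4, up to a bounded topological factor on the torus. That model has the strong box-crossing property [14, Theorem 1.5 and Sect. 5]. Explicitly, for $r\ge r_0$ and any boundary condition, a square annulus with half-sides $r$ and $2r$ contains a dual circuit with probability at least $c$. We need three consequences, all uniform in the boundary condition.

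(a) A given loop reaches distance $r$ with probability at most $Cr^{-\alpha_0}$ for some $\alpha_0\in(0,1]$, since it cannot cross a circuit.

(b) The number $\mathcal N$ of strands crossing such an annulus has an exponential tail. To see this, explore the clusters from the inner boundary one at a time. Each leaves a free boundary behind, so each further crossing has conditional probability at most $1-c$. A crossing cluster accounts for at most two strands.

(c) For $C\le n\le r$ one has $P(\mathcal N\ge n)\le Ce^{-cn^2}$. Tile the middle of the annulus by $O(n^2/K_0^2)$ squares of side $K_0r/n$. Each strand crosses the small annuli around at least $cn/K_0$ tiles, so $n$ strands give at least $cn^2/K_0$ small crossings. The tiles fall into a bounded number of classes with disjoint annuli. By (b), the counts in each class are dominated by independent variables with exponential tails, as in Ref. [15]. For a large constant $K_0$, the exponential Chebyshev inequality gives the claim.

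Now restore the fields. Let $r_j=L/4^j$, and let $\mathcal N_j$ count the strands between half-sides $r_j/2$ and $r_j$. Condition on the configuration outside the square of half-side $r_j/2$.

Relative to zero field, each loop has the extra weight $(1+e^{-2\theta})/2$, which lies between $\max(1/2,e^{-\theta})$ and 1. Of the loops meeting the inner square, at most $\mathcal N_j$ leave the outer one, and the others carry total field at most 1. The conditional law thus has density at most $C2^{\mathcal N_j}$ with respect to the zero-field law.

Adding a link changes the weight by a bounded factor, so the links are dominated by a Poisson process. Hence $\mathcal N_0\le n_0:=CL$ except with probability $Ce^{-cL}$. Put

$$n_*=\tfrac14\alpha_0\ln L,\qquad n_{j+1}=\max\big(K_1\sqrt{n_j},\,n_*\big).$$

For a large constant $K_1$, (c) gives

$$P(\mathcal N_j\le n_j,\ \mathcal N_{j+1}>n_{j+1})\le C2^{n_j}e^{-cn_{j+1}^2}\le CL^{-\alpha_0/4}.$$

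After $O(\ln\ln L)$ steps we reach $n_j=n_*$, while $r_j\ge L/(\ln L)^C$. By (a), on the event $\mathcal N_j\le n_*$ the loop escapes with conditional probability at most $C2^{n_*}r_j^{-\alpha_0}$. The lemma follows with $\alpha=\alpha_0/5$. ∎

Weak polarization permits large jumps, and by Lemma 2 large jumps need little drift. The difficulty is that a jump polarizes its surroundings. We therefore let it bring along an extra field which protects them.

Let $|J'|\le\varepsilon$ with $\varepsilon$ small, and set

$$L=\varepsilon^{-1/10},\qquad r_*=L^{\alpha/3},\qquad\nu=\alpha/40.$$

For ring length and $\beta$ at least $3L$, we show that (8) holds when

$$\rho\le\varepsilon^{1/2},\qquad\operatorname{Re}z\ge\varepsilon^{1+\nu},\qquad\rho/\operatorname{Re}z\le\varepsilon^{-\nu}.\tag{12}$$

Take $R=7r_*$, so that $M=Cr_*$. With a large constant $C'$ put

$$g=C'\varepsilon/r_*,\qquad w=C'\varepsilon M.$$

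Every slot of the perturbation is assigned the field $g_v=g$, which satisfies (4).

Divide the plane of chain position and time into rectangles with sides between $L$ and $2L$. A *block* consists of the slots of all monomials which couple one pair of chains inside one rectangle. It has of order $L^2/\delta$ slots. Two blocks are *adjacent* if they share a chain and their rectangles touch or coincide. Each block is adjacent to itself and to a bounded number of others.

A state now consists of $\theta$ together with a set of *active* blocks. A block is *protected* if it is adjacent to an active one. The set $\mathcal W_\tau$ is defined by two conditions:

(i) On protected blocks $\theta_v\in\Sigma+\tau\delta(g+w)$. On the other blocks $\theta_v\in\Sigma+\tau\delta g$.

(ii) On each inactive block $u$ we have $\sum_{v\in u}|\theta_v|\le(2-\tau+2n_u)/L$, where $n_u$ is the number of active blocks adjacent to $u$.

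The physical state, with $\tau=1$ and no active block, satisfies both. A drift is allowed if $|d_v|\le\delta g/2$ on unprotected blocks and $|d_v|\le\delta(g+w)/2$ on protected ones. It then respects (ii) as well, because $wL^2\ll1/L$.

We construct (6) block by block. Let $\mathcal V_u$ be the part of $\mathcal V$ in block $u$. It consists of terms $\lambda s_vs_{v'}$ with $|\lambda|\le C\delta\varepsilon$, where $v$ and $v'$ lie on different chains.

If $u$ is active, we use Lemma 2 with $G=1$ and $r=c/M$. The drift is at most $C\delta\varepsilon M\le\delta w/4$.

If $u$ is inactive, let $Q$ be the set of slots of all blocks adjacent to $u$, and put

$$G=e^X,\qquad X=\delta w\sum_{v\in Q}s_v,\qquad W=\delta w|Q|\le C\varepsilon ML^2.$$

Every jump used for $u$ contains $G$ and makes $u$ active. We use two kinds:

- *Pair jumps* act on the two slots of one term of $\mathcal V_u$. Their radius is $r_u=c/M$ if $u$ is protected, and $r_u=r_*$ if it is not.
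- *Small jumps* act on any slots of $Q$, with $\sum_j|a_j|\le1/L$.

The factor $G$ supplies the field that (i) demands of newly protected blocks. A jump adds at most $2/L$ to the sum in (ii) for any other adjacent block, and it raises that block's $n_u$ by one. All jumps therefore stay in $\mathcal W_\tau$.

We postpone the check that $|\langle U\rangle-1|\le1/10$. Write $\simeq$ for equality up to a nonnegative combination of the $U/\langle U\rangle$, and call the sum of its coefficients the *weight*.

For a polynomial $P$ in the slots of $Q$, let $\|P\|$ be the modulus of its constant term plus $|Q|$ times the largest load of a slot. The *load* of $v$ is the sum of the moduli of the coefficients of all monomials containing $s_v$, counted with multiplicity. For example, $\|\mathcal V_u\|\le C\varepsilon L^2$.

Pair jumps give $G\mathcal V_u\simeq G\Lambda_0$, where $\Lambda_0$ has degree at most one. Its coefficients on the slots of $u$ are at most $C\delta\varepsilon/r_u$. Both $\|\Lambda_0\|$ and the weight are at most $C\varepsilon L^2M^2$.

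It remains to remove the factor $G$. For $P$ of degree at most two, expand

$$(G-1)P=-G\sum_{j\ge1}\frac{(-X)^j}{j!}P,$$

keeping repeated slots as separate factors. The $j$-th term has degree at most $j+2$. The moduli of its coefficients add up to at most $W^j\|P\|/j!$, and its load at any slot is at most $(j+1)W^j\|P\|/(j!\,|Q|)$.

Apply Lemma 2 to each of its monomials with $r=1/((j+2)L)$, so that only small jumps occur. This gives $(G-1)P\simeq G\Lambda$ with $\Lambda$ of degree at most one. Both $\|\Lambda\|$ and the weight are bounded by

$$\sum_{j\ge1}(j+2)\big(C(j+2)L\big)^{j+2}\frac{W^j}{j!}\,\|P\|\le CWL^3\|P\|.\tag{13}$$

The factor $WL^3$ tends to zero with $\varepsilon$.

Write $\mathcal V_u=G\mathcal V_u-(G-1)\mathcal V_u$, and apply (13) to the second term. Then use $G\Lambda=\Lambda+(G-1)\Lambda$ and (13) repeatedly. The resulting geometric series converges and gives

$$\mathcal V_u\simeq\Lambda_0+\Lambda_1,\qquad\|\Lambda_1\|\le CWL^3\,\varepsilon L^2M^2,$$

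where $\Lambda_1$ has degree at most one. The total weight is at most $C\varepsilon L^2M^2$.

The drift from $\Lambda_0$ is at most $\delta g/4$ if $u$ is unprotected, and at most $\delta w/4$ if it is protected. The drift from $\Lambda_1$ is at most $C\delta\varepsilon\cdot\varepsilon M^3L^5$ per slot. Even summed over all adjacent blocks this is below $\delta g/4$, because $\varepsilon r_*M^3L^5\to0$. The total drift is therefore allowed.

We now make the postponed check. At $\tau=0$, the bound $|\langle s_v\rangle|\le M$ shows that $G$ changes the expectation of any jump by a factor $e^{O(MW)}$, which tends to 1. For small jumps, and for pair jumps of radius $c/M$, the check then follows from (5) and the induction hypothesis.

The remaining case is a pair jump of radius $r_*$ in an unprotected block $u$. Run the Markov chain from the present state down to $\tau=0$. By the bound on the weights, the probability that some block adjacent to $u$ becomes active is at most $C\varepsilon L^2M^2$. On this event $|\langle U\rangle_{0,\theta'}|\le C(r_*M)^2$, so its contribution to the mean tends to zero.

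On the complementary event, (ii) and (12) show that the total field within distance $L$ of either slot, on its own chain, is $O(1/L)$. Lemmas 1 and 4 then give $|\langle s_v\rangle|\le CML^{-\alpha}$ at both slots. The chains are independent at $\tau=0$, and $r_*ML^{-\alpha}\to0$. Hence $\langle U\rangle\to1$ on this event. This closes the induction and proves (8) under the conditions (12).

Finally we apply Lemma 3 with $p=1/\nu$ and $\varepsilon_*=\varepsilon^{1+\nu}$. Its region splits into two parts:

- For $\rho\le\varepsilon^{1/2}$ it gives $\operatorname{Re}z>\varepsilon_*$ and $(\rho/\operatorname{Re}z)^p<\rho/\varepsilon_*\le\varepsilon^{-1}$. Thus (12) holds.
- For $\rho>\varepsilon^{1/2}$ it gives $(\operatorname{Re}z)^2/\rho\ge\varepsilon^{3/4}$. Thus (9) holds with $k=2$.

Choose $\kappa=\nu/4$ and $\varepsilon=h^{1-\kappa}$. Then $\varepsilon_*\le h^{1+\nu/2}$, and Lemma 3 yields (2) for $\beta\ge3L$ with

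$$\Delta\ge h\big[1-C(1+K)\,h^{\nu^2/2}\big].$$

For $\beta<3L$ the bound is trivial, since $\Phi\le\ln2$ and $Lh\ll1$. Rings of length at least $1/h$ are longer than $3L$. This proves Theorem 1.

The two thresholds differ for a physical reason. In the class (3), with $b_\perp/b$ bounded, a threshold of order $b$ cannot be improved. Take isotropic *ferromagnetic* chains of any strength in a uniform field $h$, coupled by $J'>0$ on the triangular lattice. The lowest magnon above the polarized state has energy $h-9J'/2$, so the gap closes at $J'=2h/9$. Antiferromagnetic chains tolerate a parametrically larger coupling, because quantum fluctuations make their moments small.

We conclude that the field-induced gap and the exponential suppression of the low-temperature entropy are rigorous properties of the frustrated three-dimensional quantum model of Yb₄As₃, and that they persist for $|J'|\gg h$. Our bounds do not reach the scaling predictions, which are a gap of order $h^{2/3}$ and $\kappa=1/3$. The constants are also too crude for a numerical comparison with laboratory data. The optimal exponent would seem to require the same argument on all scales up to the correlation length.

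## References

[1] Schmidt B., Thalmeier P. and Fulde P., arXiv:cond-mat/9603055.

[2] Oshikawa M., Ueda K., Aoki H., Ochiai A. and Kohgi M., *J. Phys. Soc. Jpn.*, **68** (1999) 3181; Shiba H., Ueda K. and Sakai O., *ibid.*, **69** (2000) 1493.

[3] Oshikawa M. and Affleck I., *Phys. Rev. Lett.*, **79** (1997) 2883.

[4] Kohgi M. et al., *Phys. Rev. Lett.*, **86** (2001) 2439; Matysiak R., Kamieniarz G., Gegenwart P. and Ochiai A., *Phys. Rev. B*, **79** (2009) 224413.

[5] Sato M. and Oshikawa M., *Phys. Rev. B*, **69** (2004) 054406.

[6] Rayudu C. and Takahashi J., arXiv:2607.10765.

[7] Bravyi S., Gosset D., Liu Y. and Wong B., arXiv:2607.14401.

[8] Bravyi S., Hastings M. B. and Michalakis S., *J. Math. Phys.*, **51** (2010) 093512; Michalakis S. and Zwolak J. P., *Commun. Math. Phys.*, **322** (2013) 277.

[9] Asano T., *J. Phys. Soc. Jpn.*, **29** (1970) 350; Suzuki M. and Fisher M. E., *J. Math. Phys.*, **12** (1971) 235; Wong B., Bravyi S., Gosset D. and Liu Y., arXiv:2602.03605.

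[10] Eldan R., *Geom. Funct. Anal.*, **23** (2013) 532.

[11] Ruelle D., *Phys. Rev. Lett.*, **26** (1971) 303; Marcus A. W., Spielman D. A. and Srivastava N., *Ann. Math.*, **182** (2015) 327.

[12] Penrose O. and Lebowitz J. L., *Commun. Math. Phys.*, **39** (1974) 165.

[13] Aizenman M. and Nachtergaele B., *Commun. Math. Phys.*, **164** (1994) 17.

[14] Duminil-Copin H., Li J.-H. and Manolescu I., *Electron. J. Probab.*, **23** (2018) no. 96; arXiv:1711.02338.

[15] Chen H.-B., Duminil-Copin H., He T., Jacopin F., Krachun D., Manolescu I. and Xia J., arXiv:2605.30030, Sect. 2.
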